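\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\vt}{\vartheta}
\newcommand{\rd}{{\rm d}}

\title{Uniform large gap asymptotics for product random matrices and Muttalib-Borodin ensembles}
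\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the probability that $[0,s]$ contains no eigenvalue, for products of Ginibre or truncated unitary matrices, for Muttalib-Borodin ensembles, and for their hard edge limits. Its large gap asymptotics were known for the limits, with all parameters fixed. We prove a single explicit formula, constant term included, which holds uniformly in $s$, in the matrix size, in the number of factors and in all other parameters. Its error term has the optimal order, and it extends to all orders. We also determine the gap probability up to an absolute factor for every $s$. The proofs combine a Riemann-Hilbert analysis with a maximum principle.
\end{abstract}

\section{Introduction}

At a classical hard edge, the law of the smallest eigenvalue is a Bessel kernel determinant, whose decay is known up to and including the constant factor \cite{DKV,Ehr}. Products of random matrices and Muttalib-Borodin ensembles have other hard edge limits \cite{Bor,KKS,KZ}. For those, Claeys, Girotti and Stivigny \cite[Theorem 1.2]{CGS} proved that the probability of a gap on $[0,s]$ equals
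\begin{equation}\label{old}
\mathsf C\exp\left(-\mathsf a s^{2\varrho}+\mathsf b s^{\varrho}+\mathsf c\ln s\right)(1+o(1)),\qquad s\to+\infty,
\end{equation}
and they found $\varrho,\mathsf a,\mathsf b$. Charlier, Lenells and Mauersberger \cite{CLM1,CLM2} then computed $\mathsf c$ and $\mathsf C$, and showed that the expansion continues to all orders. The thinned processes were treated in \cite{CC}.

These results concern infinite matrix size and fixed parameters. They do not apply if $s$ grows with the size of the matrices, or if the number of factors or the other parameters grow with $s$. We remove all of these restrictions.

\paragraph{The random matrix models.}
We consider correlation kernels of the form
\begin{equation}\label{kernel}
\mathbb K(x_1,x_2)=\int_\gamma\frac{\rd u}{2\pi i}\int_{\tilde\gamma}\frac{\rd v}{2\pi i}\,\frac{F(u)}{F(v)}\,\frac{x_1^{-u}x_2^{v-1}}{v-u},
\end{equation}
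where $\gamma=z_-+e^{\pm3\pi i/4}\R_+$ and $\tilde\gamma=z_++e^{\pm\pi i/4}\R_+$ are oriented upwards, and $z_-<\frac12<z_+$ are close to $\frac12$. With $(z)_n=z(z+1)\cdots(z+n-1)$, the main examples are as follows \cite[Appendix A]{CGS}.
\begin{enumerate}
\item[(1)] The squared singular values of a product of $r$ independent complex Ginibre matrices of sizes $(n+\nu_j)\times(n+\nu_{j-1})$, $\nu_0=0$. Here $F(z)=(z)_n^{-1}\prod_{j=1}^r\Gamma(1+\nu_j-z)^{-1}$.
\item[(2)] The same, with factors that are truncations of $\ell_j\times\ell_j$ Haar unitary matrices. Here $F(z)=(z)_n^{-1}\prod_{j=1}^r(1+\nu_j-z)_{\ell_j-n-\nu_j}$.
\item[(3)] The $n$-point Muttalib-Borodin ensemble with parameter $\theta>0$ and weight $x^\alpha e^{-x}$, $\alpha>-1$. Here $F(z)=\Gamma(z+\frac\alpha2)\big(\frac{\alpha/2+1-z}{\theta}\big)_n$.
\end{enumerate}
Their hard edge limits correspond to
\[
F^{(1)}=\frac{\Gamma(z)}{\prod_{j=1}^r\Gamma(1+\nu_j-z)},\qquad
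F^{(2)}=F^{(1)}\prod_{k=1}^q\Gamma(1+\mu_k-z),\qquad
F^{(3)}=\frac{\Gamma(z+\frac\alpha2)}{\Gamma\big(\frac{\alpha/2+1-z}{\theta}\big)},
\]
where $q<r$ and the $\mu_k-\nu_k$ are positive integers.

\paragraph{Gap probabilities.}
We call $F$ \emph{admissible} if, up to a constant factor,
\begin{equation}\label{class}
F(z)=e^{\kappa z}\prod_p\left[\left(1-\frac{z-1/2}{p-1/2}\right)e^{\frac{z-1/2}{p-1/2}}\right]^{\epsilon_p},\qquad \kappa\in\R,\quad\sum_p\frac1{(p-1/2)^2}<\infty .
\end{equation}
The real numbers $p$, listed with multiplicity, are the \emph{nodes}. Each is either a pole $a<\frac12$, with $\epsilon_a=-1$, or a zero $b>\frac12$, with $\epsilon_b=1$. There is at least one of each kind. All six functions above are admissible.

Let $\mathcal I$ be the open interval between the poles and the zeros, and set
\[
\ln s_*=\max_{\mathcal I}\frac{F'}{F},\qquad \ln s_{\max}=\kappa+\sum_p\frac1{|p-1/2|}\in(-\infty,+\infty].
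\]
In our examples $s_{\max}=\infty$, except in model (2), where the eigenvalues lie in $[0,1]$ and $s_{\max}=1$. For $0<s<s_{\max}$ we study the gap probability
\[
D(s)=\det\big(1-\mathbb K|_{[0,s]}\big),
\]
defined by its Fredholm series.

\paragraph{Statement of results.}
For $\beta=x+iy$ with $y>0$, define $\vt_p\in(0,\pi)$ by $\cos\vt_p=\epsilon_p(p-x)/|\beta-p|$. Thus $\vt_a$ and $\vt_b$ are the base angles of the triangle with vertices $a,b,\beta$. For $s_*<s<s_{\max}$, exactly one $\beta$ satisfies
\begin{equation}\label{end}
\sum_p\epsilon_p(1-\cos\vt_p)=0,\qquad \ln s=\kappa+\sum_p\left(\frac1{|p-1/2|}-\frac1{|\beta-p|}\right),
\end{equation}
see Lemma \ref{lem:end}. With this $\beta$ and $\xi_p=\tan(\vt_p/2)$, put
\begin{gather}
\cF_0=\frac12\sum_{p,q}\Big[\xi_p\xi_q-\epsilon_p\epsilon_q\ln(1+\epsilon_p\epsilon_q\xi_p\xi_q)\Big]-\frac12\Big(\sum_p\frac{\xi_p^3}{1+\xi_p^2}\Big)^2,\label{F0}\\
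M(z)=\sum_p\frac1{|\beta-p|(z-p)},\qquad M_j=\frac{M^{(j-1)}(\beta)}{(j-1)!},\qquad N=\frac{y^2}4|M_1|.\label{N}
\end{gather}
All series converge absolutely. The number $N$ is the large parameter of the problem. It lies between two absolute multiples of $\sum_p\vt_p^3$.

\begin{theorem}[\bf Uniform large gap asymptotics]\label{thm1}
There is an absolute constant $C$ such that, for every admissible $F$ and every $s\in(s_*,s_{\max})$,
\begin{equation}\label{main}
\left|\ln D(s)-\cF_0+\frac1{12}\ln N-\zeta'(-1)\right|\le\frac C{N^2}.
\end{equation}
Moreover, there are universal functions $\cF_2,\cF_3,\ldots$ of the numbers $y^{j+1}M_j$ with the following properties. Each $\cF_g$ depends on finitely many of them and is homogeneous of degree $2-2g$. Subtracting $\cF_2+\dots+\cF_{g_0}$ inside the absolute value improves the bound to $C_{g_0}N^{-2g_0}$, where $C_{g_0}$ depends only on $g_0$.
\end{theorem}

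\begin{theorem}[\bf Two-sided bounds]\label{thm2}
There is an absolute constant $c>0$ such that, for every admissible $F$,
\[
c\,(1+N)^{-1/12}e^{\cF_0}\le D(s)\le e^{\cF_0}\qquad\text{for } s_*<s<s_{\max},
\]
and $e^{-1}\le D(s)\le1$ for $0<s\le s_*$.
\end{theorem}

The next statement makes the uniformity concrete in model (1). It covers the range from the hard edge to the large deviations of the smallest eigenvalue.

\begin{corollary}\label{cor}
In model (1), let $\sigma=(ns)^{1/(r+1)}\ge4(1+\max_j\nu_j)$. Then $s>s_*$, and the left hand side of \eqref{main} is at most $C(n^{-2}+\sigma^{-2})$, with $C$ independent of $n,r,\nu_1,\dots,\nu_r$ and $s$.
\end{corollary}

\begin{remark}
The order of the error in \eqref{main} is optimal. For $F=(1-1/z)^n$ and $s\uparrow1$, we have $N\to n/2$, and the expression inside the absolute value tends to $-\frac7{960n^2}+O(n^{-4})$, see \eqref{selberg}.
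\end{remark}

\begin{remark}
For $F^{(1)},F^{(2)},F^{(3)}$ with fixed parameters, $N$ is of order $s^\varrho$, and the Euler-Maclaurin formula turns \eqref{main} into \eqref{old}. A convenient starting point is the identity $s\partial_s\cF_0=-\frac12\Xi-\frac14y^2\ln s$, with $\Xi$ as in \eqref{Xi}, which follows from Lemma \ref{lem:Phi}. For $F^{(1)}$, where $\varrho=1/(r+1)$, it gives
\[
s\partial_s\cF_0=-\frac{r+1}2r^{\frac{1-r}{1+r}}s^{2\varrho}+r^{-\frac r{r+1}}s^\varrho\sum_j\nu_j+\frac{r-6\sum_j\nu_j^2}{12(r+1)}+O(s^{-\varrho}).
\]
Together with the term $-\frac1{12}\ln N$, this reproduces $\mathsf a,\mathsf b$ from \cite{CGS} and $\mathsf c$ from \cite{CLM1}. The paper \cite{CLM2} also allows real $\mu_k,\nu_j$ for which $F^{(2)}$ has poles to the right of $\frac12$. Those functions are not admissible and we do not treat them.
\end{remark}

\begin{remark}
For finitely many nodes, $D$ is the distribution function of a last passage time with exponential weights of rates $b_j-a_i$ \cite{BP}. Both theorems therefore describe its lower tail for arbitrary rates. For constant rates the leading order goes back to \cite{Joh}. For inhomogeneous rates, see the discussion of the left tail in \cite{EJ}.
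\end{remark}

\paragraph{Outline.}
Sections \ref{sec2}--\ref{sec5} deal with finitely many nodes, and Appendix \ref{app} passes to the limit. Section \ref{sec2} contains exact identities. In Section \ref{sec3} we apply the Deift/Zhou method \cite{DZ} to a Riemann-Hilbert (RH) problem, and in Section \ref{sec4} we deduce Theorem \ref{thm1} for large $N$. Section \ref{sec5} treats bounded $N$ by a maximum principle.

The arrangement of jumps and Airy parametrices is that of \cite{CGS}, but we do not replace $F$ by its Stirling approximation. The RH problem is also the one for rational interpolation of the exponential function, studied in other regimes in \cite{CW,Wie}. We fix the constant by deforming to a solvable point, in the spirit of \cite{DIK}. The term $-\frac1{12}\ln N$ has the form of the genus one free energy of \cite{ACKM}, and \eqref{ric} below is an equation of Br\'ezin-Gross type \cite{BG}. The new ingredients are contours that work uniformly in $F$, a deformation along which the error is integrable, and the maximum principle.

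Throughout, $c,C$ and the constants in $O(\cdot)$ and $\asymp$ are absolute, apart from a dependence on $g_0$.

\section{Differential identities}\label{sec2}

\subsection{Finitely many nodes}

Let $F$ have poles $a_1,\dots,a_n$ and zeros $b_1,\dots,b_m$. List all nodes as $p_1,\dots,p_d$, where $d=n+m$, and put $t=\ln(s_{\max}/s)$. Then $s^{-z}F(z)$ is a constant multiple of $e^{tz}\prod(z-b_j)/\prod(z-a_i)$, and $s_*$ corresponds to $t_*=\min_{z\in\mathcal I}\sum_k|z-p_k|^{-1}$. We now regard $D$ as a function of $t$. With $\partial_k=\partial/\partial p_k$, define
\[
\cZ=\frac{\det\big[1,p_k,\dots,p_k^{n-1},e^{tp_k},p_ke^{tp_k},\dots,p_k^{m-1}e^{tp_k}\big]_{k=1}^d}{\prod_{k<l}(p_l-p_k)},\qquad
\Delta_k=\partial_k^2+\sum_{l\ne k}\frac{\partial_k-\partial_l}{p_k-p_l}.
\]

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item[(a)] Give the sites $(i,j)$ independent exponential weights of rates $b_j-a_i$, and let $L$ be the largest weight of an up-right path from $(1,1)$ to $(n,m)$. Then $D(t)=\mathbb P(L\le t)$. The function $\ln D$ is concave in $t$, and $D(t_*)\ge e^{-1}$.
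\item[(b)] We have $D=\cZ e^{-t\sum b_j}\prod_{i,j}(b_j-a_i)$ and
\begin{equation}\label{hciz}
\cZ=\frac{G(n+1)G(m+1)}{G(d+1)}\,t^{nm}\int e^{t\Tr\Lambda P}\,\rd P .
\end{equation}
Here $G$ is Barnes' function, $\Lambda=\diag(p_k)$, and $P$ is a uniformly distributed Hermitian projection of rank $m$. In particular $\cZ>0$.
\item[(c)] We have $\Delta_k\cZ=t\partial_k\cZ$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is \cite[Section 2 and Theorem 3]{BP}, in logarithmic variables. Since $L$ is a convex function of weights with a log-concave density, $\ln D$ is concave by Pr\'ekopa's theorem.

For $z\in\mathcal I$, add a zeroth row and column with independent exponential weights of rates $b_j-z$ and $z-a_i$, and weight $0$ at the corner. This increases $L$. If $U,V,W$ are independent exponentials of rates $b-z$, $z-a$, $b-a$, then $(W+(U-V)^+,W+(V-U)^+)$ has the law of $(U,V)$. By induction, the horizontal and vertical increments of the new passage times keep the laws of the boundary weights. This is the Burke property \cite{BCS}. Hence $\mathbb EL\le\sum_k|z-p_k|^{-1}$, so $\mathbb EL\le t_*$. As $D(L)$ is uniformly distributed, Jensen's inequality gives $\ln D(\mathbb EL)\ge\mathbb E\ln D(L)=-1$.

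(b) By continuity we may take distinct nodes. Let $\ell_i$ and $\tilde\ell_j$ be the Lagrange polynomials of the poles and of the zeros. Evaluating \eqref{kernel} by residues gives $D=\det(I-XX')$, with $X_{ij}=\tilde\ell_j(a_i)e^{t(a_i-b_j)}$ and $X'_{ji}=\ell_i(b_j)$. In the bases $\ell_i(p)$ and $\tilde\ell_j(p)e^{t(p-b_j)}$, the matrix in $\cZ$ becomes $\left(\begin{smallmatrix}I&X\\X'&I\end{smallmatrix}\right)$. This proves the first formula. The second is the Harish-Chandra-Itzykson-Zuber formula \cite{IZ} in the confluent case.

(c) View the integral in \eqref{hciz} as a function of a Hermitian matrix $\Lambda$. Since $P^2=P$, it is annihilated by $\sum_l\partial_{\Lambda_{kl}}\partial_{\Lambda_{lk}}-t\partial_{\Lambda_{kk}}$. It depends only on the eigenvalues of $\Lambda$. At a diagonal $\Lambda$, second order perturbation theory turns $\partial_{\Lambda_{kl}}\partial_{\Lambda_{lk}}$ into $(\partial_k-\partial_l)/(p_k-p_l)$ for $l\neq k$.
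\end{proof}

\subsection{The leading term}

Let $r(z)=\sqrt{(z-x)^2+y^2}$, positive on $\R$, and $w(z)=(z-x+r(z))/y$. Write $r_k=r(p_k)$ and $w_k=w(p_k)$. The equations \eqref{end} become
\begin{equation}\label{end2}
\sum_k\frac1{r_k}=t,\qquad\sum_k\frac{p_k-x}{r_k}=m-n.
\end{equation}
A \emph{configuration} is a point $(p;t)\in\R^d\times(0,\infty)$ for which \eqref{end2} has a solution. The $n$ smallest nodes are its poles, and we allow $\max a_i=\min b_j$. The maps $(p;t)\mapsto(cp+c';t/c)$, $c>0$, preserve $D$, $\cF_0$ and $N$. We call a configuration \emph{normalized} if $\beta=i$.

Write \eqref{end2} as the single equation $\sum_k(p_k-\bar\beta)/r_k-(m-n)-ity=0$. At a solution, its left hand side has $\beta$-derivative $-iyM_1\ne0$ and $\bar\beta$-derivative $0$. So configurations form an open set, $\beta$ is smooth on it, and
\begin{equation}\label{dbeta}
\partial_k\beta=-\frac1{M_1r_k(p_k-\beta)},\qquad\partial_t\beta=-\frac1{M_1}.
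\end{equation}
Define
\begin{align*}
\Phi&=nm\ln\frac2y+mtx-\frac{t^2y^2}8+\sum_k\Big(\frac{ty}2w_k+m\ln w_k\Big)-\frac12\sum_{k,l}\ln(1+w_kw_l),\\
\rho(z)&=\frac1{r(z)}\Big(\frac{ty}2w(z)+m-\sum_l\frac{w(z)w_l}{1+w(z)w_l}\Big).
\end{align*}
We have $\xi_a=w(a)$, $\xi_b=1/w(b)$, $p_k-p_l=\frac y2(w_k-w_l)(1+\frac1{w_kw_l})$, and $\sum\xi_p^3/(1+\xi_p^2)=\sum\xi_p-ty/2$. Substitution in \eqref{F0} gives $\Phi=\cF_0+t\sum b_j-\sum\ln(b_j-a_i)$. Therefore
\[
E:=\cZ e^{-\Phi}=De^{-\cF_0},
\]
where the second expression requires $\max a_i<\min b_j$. The function $E$ is positive, smooth, and symmetric in all the nodes.

\begin{lemma}\label{lem:Phi}
We have $\partial_k\Phi=\rho(p_k)$, $\partial_t\Phi=mx-\frac{ty^2}4+\frac y2\sum_kw_k$, and $\partial_t^2\Phi=-\frac{y^2}4$. Moreover,
\begin{equation}\label{pde}
\cL_kE=V_kE,\qquad\text{where}\quad\cL_k=\Delta_k+(2\rho(p_k)-t)\partial_k,\quad V_k=\frac{y^2}{4r_k^4}.
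\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(z)=\prod_k(z-p_k)$. Since $\frac{r-r_l}{z-p_l}=\frac{ww_l-1}{ww_l+1}$, we have
\begin{equation}\label{rM}
2\rho-t+\frac{\omega'}\omega=\frac1r\Big(t(z-x)+m-n+\sum_l\frac{r_l}{z-p_l}\Big)=rM.
\end{equation}
The first equality holds for any $\beta$, and the second uses \eqref{end2}. It follows that
\begin{equation}\label{ric}
\rho(z)^2-t\rho(z)+\sum_l\frac{\rho(z)-\rho(p_l)}{z-p_l}=0.
\end{equation}
Indeed, by \eqref{rM} the left hand side is a rational function with poles at most at the nodes. It is regular on $\R$ and tends to $0$ at $+\infty$.

Let subscripts on $\Phi$ denote partial derivatives with $x,y$ treated as independent variables. The stated first derivatives are $\Phi_{p_k}$ and $\Phi_t$, so we must show that $\Phi_x=\Phi_y=0$. We may assume $x=0$. As $z\to+\infty$,
\begin{equation}\label{rhoinf}
\rho(z)=t-\frac nz+\frac{\Phi_t-\sum p_k}{z^2}+O(z^{-3}).
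\end{equation}
Expanding \eqref{ric} gives $\sum\rho(p_k)=mt$ and $\sum p_k\rho(p_k)=t\Phi_t-nm$. On the other hand, translating and scaling $(p,\beta)$ gives
\[
\sum\Phi_{p_k}+\Phi_x=mt,\qquad\sum p_k\Phi_{p_k}+y\Phi_y-t\Phi_t=-nm.
\]
So $\Phi_x=\Phi_y=0$. Next, $2\partial_t\Phi=\sum p_k+(m-n)x+\sum r_k-ty^2/2$ is stationary in $(x,y)$ by \eqref{end2}. This gives $\partial_t^2\Phi$.

The $\beta$-derivative of the middle expression in \eqref{rM} is
\[
\frac1{2r(z)(z-\beta)}\Big(ity+m-n-\sum_l\frac{p_l-\bar\beta}{r_l}\Big)=0,
\]
and similarly for $\bar\beta$. Hence $\partial_k^2\Phi$ can be computed at fixed $\beta$, and it equals $\rho'(p_k)-V_k$. Now insert $\cZ=e^\Phi E$ in Lemma \ref{lem:finite}(c) and use \eqref{ric} at $z=p_k$.
\end{proof}

\subsection{The parameter $N$}

Normalized configurations correspond to angles $\vt_p\in(0,\pi)$ that satisfy $\vt_a+\vt_b\le\pi$ and the first equation in \eqref{end}. Let $\cK_{n,m}\subset[0,\pi]^d$ be the compact set defined by these two conditions. We identify a point of $\cK_{n,m}\setminus\{0\}$ with the configuration obtained by deleting its zero angles. No angle of such a point equals $\pi$, and at least one node of each kind remains.

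\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(a)] $N\asymp\sum_p\vt_p^3$ and $y^{j+1}|M_j|\le4N$, also for infinitely many nodes.
\item[(b)] There is an absolute $\varepsilon>0$ such that $N\le2\varepsilon$ implies $\max\vt_p\le\pi/4$ and $|\cF_0|\le CN^2$.
\item[(c)] $E$ and $N$ are continuous on $\cK_{n,m}\setminus\{0\}$.
\item[(d)] Let $h=\ln N$. At a normalized configuration, $\partial_kh=H(p_k)$, where
\begin{equation}\label{H}
H(z)=\frac3{2r(z)}\Re\left[\frac1{M_1(z-i)^2}+\frac{iM_1-M_2}{M_1^2(z-i)}\right],\qquad z\in\R.
\end{equation}
With $\chi_k=\arg(i-p_k)$ and $\chi=-\arg M_1$, both in $(0,\pi)$,
\begin{equation}\label{dth}
\partial_th=\lim_{z\to+\infty}z^2H(z)=-\frac3{|M_1|^2}\sum_k\sin^3\chi_k\,\sin^2(\chi_k-\chi)\le0 .
\end{equation}
At any configuration, $|\partial_th|\le Cy/N$ and $|\partial_t^2h|\le Cy^2/N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $y^2\Im M_1=-\sum\sin^3\vt_p$, which gives the bound on $M_j$. Put $\upsilon(\vt)=(1-\cos\vt)^2(2+\cos\vt)$. By \eqref{end},
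\[
y^2\Re M_1=-\sum\epsilon_p\sin^2\vt_p\cos\vt_p=\sum\epsilon_p\upsilon(\vt_p).
\]
Hence $N\le C\sum\vt_p^3$. Since $\vt_a+\vt_b\le\pi$, all nodes of one kind have $\vt_p\le\pi/2$, and for these $\upsilon(\vt_p)\le2\sin^3\vt_p$. So $\sum\upsilon(\vt_p)\le CN$. It remains to note that $\vt^3\le C(\sin^3\vt+\upsilon(\vt))$ on $[0,\pi]$.

(b) The angles are small by (a). Expanding \eqref{F0} gives $\cF_0=\frac14(\sum\epsilon_p\xi_p^2)^2+O(N^2)$, and $\sum\epsilon_p\xi_p^2=O(\sum\xi_p^4)$ by \eqref{end}.

(c) The claim is clear for $N$ and for $t=\sum\sin\vt_p$. Along a convergent sequence, divide both $D$ and $e^{\cF_0}$ by $\prod(b_j-a_i)$, the product being over the pairs of nodes that stay finite. The second quotient converges, because $(1-\xi_a\xi_b)/(b-a)$ is continuous and positive. In the first, the weights of all other sites tend to $0$. It therefore converges to $\int_{L\le t}e^{-\sum(b_j-a_i)W_{ij}}\rd W$, taken over the remaining weights. The ratio of these two limits is the value of $E$ at the limit point.

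(d) Apply the chain rule to $h=\Re\ln M_1+2\ln y-\ln4$. Use \eqref{dbeta} together with $\partial_\beta M_1=\frac32M_2$ and $\partial_{\bar\beta}M_1=\Im M_1/(2y)$. The derivative of $M_1$ in $p_k$ at fixed $\beta$ is $\frac3{2r_k(p_k-\beta)^2}+\frac1{2r_k^3}$. This gives \eqref{H} and
\[
\partial_th=\frac32\Big(\frac{\Im M_1}{y|M_1|^2}-\Re\frac{M_2}{M_1^2}\Big).
\]
For $y=1$ we have $M_1=\sum e^{-i\chi_k}\sin^2\chi_k$ and $M_2=-\sum e^{-2i\chi_k}\sin^3\chi_k$, which gives \eqref{dth}. The bounds follow from (a), one more differentiation, and scaling.
\end{proof}

\section{Asymptotic analysis of the RH problem}\label{sec3}

In this section the configuration is normalized and has distinct nodes. The functions $r(z)=\sqrt{1+z^2}$ and $w=z+r$ are analytic off the cuts $\pm i[1,\infty)$, and $\Re w>0$ there. Let
\[
\cG=2^{-n}e^{-t/(2w)}w^{-m}\prod_k(w+1/w_k),
\]
and let $\cG^*$ be the same expression with $w$ replaced by $-1/w$. Then $\cG$ has no zeros, and
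\begin{equation}\label{G}
\cG\cG^*=\varkappa e^{tz}\omega,\qquad\frac{\cG'}\cG=t-\rho,\qquad\frac{\cG^*}\cG=e^\varphi,\qquad\varphi(z)=\int_i^zr(z')M(z')\,\rd z',
\end{equation}
with $\varkappa=(-1)^m2^{m-n}/\prod w_k$. The first two identities are direct computations. The third follows from \eqref{rM}, since $w=-1/w$ at $z=\pm i$.

\subsection{Choice of the contours}

The uniformity of our estimates comes from the fact that, for $\Im z>0$,
\begin{equation}\label{pick}
\Im M(z)<0,\qquad|M'(z)|\le\sum_k\frac1{r_k|z-p_k|^2}=\frac{|\Im M(z)|}{\Im z}.
\end{equation}
In particular, $\ln M$ is $1$-Lipschitz for the hyperbolic metric. Fix a small absolute $\delta>0$ such that $|M-M_1|\le|M_1|/16$ for $|z-i|\le2\delta$, and put $\mathbb D_\pm=\{|z\mp i|<\delta\}$.

\begin{lemma}\label{lem:contour}
There exist an arc $\Sigma_0$ from $-i$ to $i$, and pairs of arcs $\Sigma_L$ and $\Sigma_R$ joining $\pm i$ to infinity in the left and right half planes, with the following properties. All three are symmetric in the real axis and oriented upwards.
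\begin{enumerate}
\item[(a)] They meet only at $\pm i$ and are Ahlfors regular with an absolute constant. On $\Sigma_L\cup\Sigma_R$ we have $|\Im z|\ge c(1+|z|)$, and $|\Re z|\ge c|z|$ for large $z$.
\item[(b)] In $\mathbb D_+$, $\Re\varphi\le-c|\varphi|$ on $\Sigma_0$ and $\Re\varphi\ge c|\varphi|$ on $\Sigma_L\cup\Sigma_R$.
\item[(c)] Outside $\mathbb D_\pm$, $|e^\varphi|\le e^{-cN}$ on $\Sigma_0$ and $|e^{-\varphi}|\le e^{-cN|z|}$ on $\Sigma_L\cup\Sigma_R$.
\item[(d)] $\Sigma_0$ can be chosen at distance at least $c$ from any prescribed real point.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to work in the upper half plane. The Schwarz-Christoffel map $\eta(z)=\int_i^zr$ sends the first quadrant onto $\{\Im\eta>0\}\cup\{\Re\eta>0,\ \Im\eta>-\frac\pi4\}$, and the second quadrant onto the mirror image of this set. The real axis goes to the line $\Im\eta=-\frac\pi4$, and $\rd\varphi=M\,\rd\eta$.

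In the second and first quadrant respectively, let $\Sigma_L$ and $\Sigma_R$ be given by a solution of
\[
\frac{\rd\eta}{\rd\tau}=i+\frac{\Re M}{2|M|},\qquad\eta(0)=0,\qquad\tau\ge0.
\]
A solution exists by Peano's theorem, and it stays in the sector $|\Re\eta|\le\frac12\Im\eta$. Along it,
\[
\frac{\rd}{\rd\tau}\Re\varphi=-\Im M+\frac{(\Re M)^2}{2|M|}\ge\frac{|M|}2.
\]
Since $\eta\sim z^2/2$ at infinity, these arcs lie in sectors as in (a). There $|M|\ge cN/(1+|z|)$ by \eqref{pick}, and $\tau\asymp|z|^2$ outside $\mathbb D_+$. This gives (b) and (c) on $\Sigma_L\cup\Sigma_R$.

For $\Sigma_0$, choose a real $\sigma$ with $\frac14\le|\sigma|\le\frac12$ and $\sigma\Re M_1\ge0$. Follow $\eta=-\tau(i+\sigma)$ up to an absolute time $\tau_0$ at which $\delta<|z-i|<2\delta$. On this part,
\[
\frac{\rd}{\rd\tau}\Re\varphi=\Im M-\sigma\Re M\le-\frac{|M_1|}8.
\]
Then go vertically down in the $\eta$-plane to the line $\Im\eta=-\frac\pi4$. Here $\Re\varphi$ keeps decreasing, since $\Im M<0$. This gives (b) and (c) on $\Sigma_0$, and varying $\sigma$ gives (d).

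Finally, each arc lies in one closed quadrant. Along it, $\arg\rd z=\arg\rd\eta-\arg r$ varies by at most $\frac\pi2+2\arctan\frac12<\pi$. So each arc is a Lipschitz graph with an absolute constant.
\end{proof}

The contours divide the plane into a left region, a right region, and two middle regions that contain the cuts.

\subsection{The RH problem and the derivatives of $E$}

Since $\cZ\ne0$, there are unique polynomial vectors
\[
\mathbf u=\begin{pmatrix}z^m+u_1z^{m-1}+\cdots\\O(z^{m-1})\end{pmatrix},\qquad\mathbf v=\begin{pmatrix}O(z^{n-1})\\z^n+O(z^{n-1})\end{pmatrix}
\]
such that $\mathbf e=\mathbf v-e^{tz}\mathbf u$ vanishes at all nodes. Comparing zeros gives $\det(\mathbf u,\mathbf v)=\omega$. Let $\Psi$ be the matrix
\[
(e^{tz}\mathbf u,\ \mathbf e),\qquad(e^{tz}\mathbf u,\ \mathbf v),\qquad(-\mathbf e,\ \mathbf v)
\]
in the left, middle and right regions respectively. Let $\mathcal D=\diag(\cG^*,\cG)$ to the right of the curve formed by $\Sigma_0$ and the cuts, and $\mathcal D=\diag(\cG,\cG^*)$ to its left. Then $\mathcal D$ is analytic across the cuts. By \eqref{G}, the matrix $S=\diag(\varkappa,1)\Psi\mathcal D^{-1}$ has determinant $1$ and solves the following problem.

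\subsubsection*{RH problem for $S$}
\begin{enumerate}
\item[(a)] $S$ is analytic off $\Sigma_0\cup\Sigma_L\cup\Sigma_R$, and bounded.
\item[(b)] $S_+=S_-J_S$, where $+$ denotes the left side and
\[
J_S=\begin{pmatrix}1&-e^{-\varphi}\\0&1\end{pmatrix}\text{ on }\Sigma_L,\qquad
\begin{pmatrix}1&0\\e^{-\varphi}&1\end{pmatrix}\text{ on }\Sigma_R,\qquad
\begin{pmatrix}e^\varphi&-1\\1&0\end{pmatrix}\text{ on }\Sigma_0.
\]
\item[(c)] $S(z)\to I$ as $z\to\infty$, with an error of order $1/z$.
\end{enumerate}

\begin{lemma}\label{lem:diff}
For real $z\notin\Sigma_0$, let $f(z)=\pm(S^{-1}S')_{11}(z)$, with the plus sign to the right of $\Sigma_0$. Then $\partial_k\ln E=f(p_k)$ if $p_k\notin\Sigma_0$, and $\partial_t\ln E=\lim_{z\to+\infty}z^2f(z)$.
\end{lemma}

\begin{proof}
As a function of $p_k$, the determinant in $\cZ$ is a combination of $1,\dots,z^{n-1}$ and $e^{tz},\dots,z^{m-1}e^{tz}$ that vanishes at the other nodes. Such a combination is unique up to a factor. Since $\mathbf v(p_k)$ and $\mathbf u(p_k)$ are parallel, $\det(\mathbf v(p_k),\mathbf e(z))/(z-p_k)$ is one. With $\hat{\mathbf e}=\mathbf e/\omega$ we get
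\[
\partial_k\ln\cZ=\frac{\det(\mathbf v,\hat{\mathbf e}')}{\det(\mathbf v,\hat{\mathbf e})}(p_k),
\]
where the denominator equals $e^{tp_k}$. Now $\hat{\mathbf e}=\varkappa(e^{tz}/\cG)\,\mathbf e/\cG^*$, and $e^{tz}/\cG$ has logarithmic derivative $\rho$. Up to the constant left factor in $S$ and a sign, $\mathbf e/\cG^*$ is a column of $S$, and $\mathbf v(p_k)$ is parallel to the other column at $p_k$. Hence $\partial_k\ln\cZ=\rho(p_k)+f(p_k)$.

When the determinant is differentiated in $t$, only its last column contributes, and we get $\partial_t\ln\cZ=-u_1$. By \eqref{rhoinf} and \eqref{G}, $S_{11}=1+(u_1+\partial_t\Phi)/z+\cdots$ as $z\to+\infty$. Both claims now follow from Lemma \ref{lem:Phi}.
\end{proof}

\subsection{The parametrices}

Let $\mathsf J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and let $\sigma_1,\sigma_3$ be the Pauli matrices. Write $\tilde r=\pm r$ and $\tilde\varphi=\pm\varphi$, with the plus sign to the right of $\Sigma_0$ and the cuts. The global parametrix is
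\[
Q(z)=\exp\Big(\frac{\mathsf J}{4i}\ln\frac{z-i}{z+i}\Big),
\]
with branch cut $\Sigma_0$ and $Q(\infty)=I$. It satisfies $Q_+=Q_-\mathsf J$ on $\Sigma_0$, and
\begin{equation}\label{Qs}
Q\sigma_3Q^{-1}=\frac{z\sigma_3-\sigma_1}{\tilde r},\qquad Q\sigma_1Q^{-1}=\frac{\sigma_3+z\sigma_1}{\tilde r}.
\end{equation}

In $\mathbb D_+$, put $\zeta=(-\frac34\tilde\varphi)^{2/3}$. This is a conformal map, and $|\varphi|\asymp N$ on $\partial\mathbb D_+$. By Lemma \ref{lem:contour}(b), for the right determination it maps $\Sigma_0,\Sigma_R,\Sigma_L$ into fixed closed subsectors of the open sectors of half-angle $\pi/3$ around $\arg\zeta=0,\frac{2\pi}3,\frac{4\pi}3$. Let $y_j(\zeta)=e^{2\pi ij/3}\Ai(e^{2\pi ij/3}\zeta)$ and $\mathbf y_j=(y_j,-y_j')^T$. Let $\mathcal A$ equal
\[
(-\mathbf y_1,\ -\mathbf y_0),\qquad(-\mathbf y_1,\ \mathbf y_2),\qquad(\mathbf y_0,\ \mathbf y_2)
\]
in the left, middle and right regions. Since $y_0+y_1+y_2=0$, it has the same jumps as $\Psi$. Define
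\[
P=2\sqrt\pi\,QT^{-1}\zeta^{\sigma_3/4}\mathcal A\,e^{-\tilde\varphi\sigma_3/2}\quad\text{in }\mathbb D_+,\qquad T=\begin{pmatrix}1&-i\\1&i\end{pmatrix},
\]
and $P(z)=\overline{P(\bar z)}$ in $\mathbb D_-$. The factor $QT^{-1}\zeta^{\sigma_3/4}=T^{-1}\big(\zeta\frac{z+i}{z-i}\big)^{\sigma_3/4}$ is analytic in $\mathbb D_+$. So $P$ is bounded and has the jumps of $S$.

The asymptotic series of the Airy function \cite[\S9.7]{NIST} give, uniformly on $\partial\mathbb D_+$,
\begin{equation}\label{match}
PQ^{-1}\sim I+\sum_{k\ge1}J_k,\qquad J_k=\frac{QC_kQ^{-1}}{\tilde\varphi^k},\qquad C_1=-\frac{\sigma_3-6i\sigma_1}{36}.
\end{equation}
The constant matrix $C_k$ lies in $\mathfrak A_0={\rm span}(I,\mathsf J)$ for even $k$, and in $\mathfrak A_1={\rm span}(\sigma_1,\sigma_3)$ for odd $k$. By \eqref{Qs}, the same holds for $J_k$, and $J_k$ is meromorphic in $\mathbb D_+$.

\subsection{Final transformation $S\mapsto R$}

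Let $R=SP^{-1}$ in $\mathbb D_\pm$ and $R=SQ^{-1}$ elsewhere. On the clockwise oriented circles $\partial\mathbb D_\pm$, the jump of $R$ is $PQ^{-1}=I+O(1/N)$. On the arcs outside the disks it is $I+O(e^{-cN(1+|z|)})$. The Cauchy operators on an Ahlfors regular contour are bounded on $L^2$, with a norm that depends only on the regularity constant \cite{Dav}. So for $N$ above an absolute threshold, the Neumann series for $R$ converges. Inserting \eqref{match} into it gives, for any $g_0\ge1$,
\begin{equation}\label{Rexp}
R(z)=I+\sum_{k=1}^{2g_0}R_k(z)+\int\frac{\mu(z')\,\rd z'}{z'-z},\qquad\int(1+|z'|)^3|\mu(z')|\,|\rd z'|=O(N^{-2g_0-1}),
\end{equation}
where the integrals run over the jump contour of $R$.

The $R_k$ are determined recursively by $R_{k,+}-R_{k,-}=J_k+\sum_{j<k}R_{j,-}J_{k-j}$ on the circles, and $R_k(\infty)=0$. Outside the disks, $R_k$ is thus a rational function with poles at $\pm i$. Its coefficients are universal polynomials in $1/M_1$, in finitely many $M_j$, and in their conjugates, homogeneous of degree $-k$. By Lemma \ref{lem:N}(a) they are $O(N^{-k})$. Since $\mathfrak A_j\mathfrak A_k\subset\mathfrak A_{j+k}$, with indices mod $2$, $R_k$ takes values in $\mathfrak A_k$.

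As $Q^{-1}Q'$ has zero diagonal, \eqref{Qs} gives
\[
r(z)f(z)=\tfrac12\Tr\big(R^{-1}R'\,(z\sigma_3-\sigma_1)\big).
\]
The terms of even degree drop out, because $\mathfrak A_1$ is traceless. Hence
\begin{equation}\label{fexp}
rf=f_1+\dots+f_{g_0}+f_{\rm rem},
\end{equation}
where $f_g$ is rational and homogeneous of degree $1-2g$ in the $M_j$. The remainder is $O(N^{-2g_0-1})$ at real points whose distance from $\Sigma_0$ is at least $c$.

We compute $f_1$. With $v=z-i$, we have $r\varphi=\frac{4i}3M_1v^2(1+\mu_1v+O(v^2))$, where $\mu_1=\frac{3M_2}{5M_1}-\frac{2i}5$. By \eqref{Qs} and \eqref{match}, the principal part of $R_1$ at $i$ is
\[
\frac i{48M_1}\left[\frac{-5i(\sigma_3+i\sigma_1)}{v^2}+\frac{\sigma_3-6i\sigma_1+5i\mu_1(\sigma_3+i\sigma_1)}v\right].
\]
It contributes $-\frac1{16M_1}\big[\frac1{v^2}+\frac{i-M_2/M_1}v\big]$ to $f_1$. For real $z$, the pole at $-i$ contributes the complex conjugate. Comparison with \eqref{H} yields
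\begin{equation}\label{f1}
f_1=-\tfrac1{12}\,rH.
\end{equation}

\section{The Fredholm determinant}\label{sec4}

Put $\cE=\ln E+\frac1{12}\ln N$ and $c_k=p_k/r_k$. A dot denotes differentiation along a path.

\begin{proposition}\label{prop}
Along a smooth path of normalized configurations on which $N$ exceeds an absolute threshold,
\begin{equation}\label{oneform}
\dot\cE=\sum_k\dot c_k\Big[\sum_{g=2}^{g_0}q_g(p_k)+O\Big(\frac{N^{-2g_0-1}}{r_k}\Big)\Big].
\end{equation}
Here $q_g(z)=O(N^{1-2g}/r(z))$ is a rational function with poles at $\pm i$, whose coefficients have the same form as those of $f_g$.
\end{proposition}

\begin{proof}
By continuity we may assume that the nodes are distinct. By Lemma \ref{lem:diff}, Lemma \ref{lem:N}(d) and \eqref{f1}, the term $f_1$ cancels against the derivative of $\frac1{12}\ln N$.

Let $\phi$ be any other term in \eqref{fexp}, and let $B=N^{1-2g}$ or $B=N^{-2g_0-1}$ be its size. Expanding \eqref{Rexp} at infinity along the real axis, and using Lemma \ref{lem:contour}(a), we can write
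\[
\phi(z)=\frac{e_1z+e_2+q(z)}{1+z^2},\qquad e_1,e_2=O(B),\qquad q(z)=O(B/r(z)).
\]
The last bound holds at every node. Indeed, $\phi(p_k)$, $e_1$ and $e_2$ do not depend on the choice of $\Sigma_0$, and Lemma \ref{lem:contour}(d) lets us move $\Sigma_0$ away from $p_k$.

Since $\dot c_k=\dot p_k/r_k^3$, the contribution of $\phi$ to $\dot\cE$ is
\[
\sum_k\dot p_k\frac{\phi(p_k)}{r_k}+e_1\dot t=\sum_k\dot c_k\big(e_1p_k+e_2+q(p_k)\big)+e_1\dot t .
\]
Differentiating \eqref{end2} gives $\dot t=-\sum p_k\dot c_k$ and $\sum\dot c_k=0$. So only the terms $\dot c_kq(p_k)$ remain.
\end{proof}

\subsection{Integration and the constant term}

Take a configuration with $N$ large. After adding zero angles, we may regard it as a point of $\cK_{n,n}$, with $d=2n$ as large as we like. Deform it by
\[
\cos\vt_p(\lambda)=(1-\lambda)\cos\vt_p,\qquad0\le\lambda\le1.
\]
The path stays in $\cK_{n,n}$, it satisfies $|\dot c_k|\le1$, and $\cE$ is continuous along it by Lemma \ref{lem:N}(c).

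We have $1-\cos\vt_p(\lambda)=(1-\lambda)(1-\cos\vt_p)+\lambda$ and $N\le Cd$. So Lemma \ref{lem:N}(a) gives
\[
N(\lambda)^{2/3}\ge c\,\big(N^{2/3}+d^{2/3}\lambda\big).
\]
In particular Proposition \ref{prop} applies on the whole path if $N\ge N_0$, for a suitable absolute $N_0\geq1$. By H\"older's inequality, $\sum1/r_k=\sum\sin\vt_p\le Cd^{2/3}N(\lambda)^{1/3}$. Hence, for $g\ge2$,
\begin{equation}\label{int}
\int_0^1N(\lambda)^{1-2g}\sum_k\frac1{r_k}\,\rd\lambda\le C\int_0^\infty\frac{d^{2/3}\,\rd\lambda}{(N^{2/3}+d^{2/3}\lambda)^{3g-2}}\le CN^{2-2g}.
\end{equation}

At $\lambda=1$ all nodes are at $0$. There $t=2n$, $N(1)=n/2$, $w_k=1$ and $\Phi=n^2(\frac32-\ln2)$. By \eqref{hciz} and the expansion of Barnes' function \cite[\S5.17]{NIST},
\begin{equation}\label{selberg}
\cE(1)=\ln\frac{(2n)^{n^2}G(n+1)^2}{G(2n+1)}-\Phi+\frac1{12}\ln\frac n2=\zeta'(-1)-\frac7{960n^2}+O(n^{-4}).
\end{equation}
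Integrating \eqref{oneform} with $g_0=1$, and using \eqref{int} with $g=2$, we obtain $\cE(0)=\zeta'(-1)+O(N^{-2})$. This is \eqref{main} for $N\ge N_0$.

\subsection{Higher order terms}

For general $g_0$, the remainder in \eqref{oneform} contributes $O(N^{-2g_0})$ by \eqref{int}. To evaluate the other terms, let $d\to\infty$ with $\tau=(2\lambda)^{3/2}d$ fixed. The original nodes then tend to their initial positions. The added nodes lie at $\pm(2\lambda)^{-1/2}(1+O(\lambda))$, and the numbers on the two sides differ by a constant. So $M(z)$ tends to $M(z)-\tau z$, locally uniformly in the upper half plane.

Write $k_g(M_1,M_2,\ldots)=\lim_{z\to\infty}zq_g(z)$. Each added node contributes $-\sqrt{2\lambda}\,(k_g+o(1))$ to $\sum_k\dot c_kq_g(p_k)$, and $\rd\tau=3\sqrt{2\lambda}\,d\,\rd\lambda$. The bound in \eqref{int} justifies dominated convergence, and we get
\[
\cE(0)=\zeta'(-1)+\sum_{g=2}^{g_0}\cF_g+O(N^{-2g_0}),\qquad\cF_g=\frac13\int_0^\infty k_g(M_1-i\tau,M_2-\tau,M_3,\ldots)\,\rd\tau .
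\]
Since $|M_1-i\tau|\ge\max(|M_1|,\tau)$, the function $\cF_g$ is continuous, homogeneous of degree $2-2g$, and $O(N^{2-2g})$. Undoing the normalization replaces $M_j$ by $y^{j+1}M_j$.

\section{Two-sided bounds}\label{sec5}

At a local maximum of a smooth symmetric function $U$ of the nodes, we have $\cL_kU\le0$. Indeed, the first order terms vanish, and for $p_k=p_l$ the quotient $(\partial_k-\partial_l)U/(p_k-p_l)$ equals $\frac12(\partial_k-\partial_l)^2U$. In the same way, $\cL_kU\ge0$ at a local minimum.

\subsection{The upper bound}

Since $D\le1$, Lemma \ref{lem:N}(b) gives $\limsup E\le1$ at the origin of $\cK_{n,m}$. If $E$ exceeded $1$ somewhere, it would attain a maximum on $\cK_{n,m}\setminus\{0\}$. After deleting the zero angles, this is a local maximum among the configurations of the resulting size. There $\cL_kE\le0<V_kE$, which contradicts \eqref{pde}. So $E\le1$.

\subsection{The lower bound}

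We show that $E\ge c$ for $N\le N_0$. We may assume $2\varepsilon\le N_0$, with $\varepsilon$ from Lemma \ref{lem:N}(b). The barrier function will be a power of $N$, and the next lemma handles the points where its $t$-derivative degenerates.

\begin{lemma}\label{lem:bar}
There is an absolute $\delta_1>0$ such that every normalized configuration with $\varepsilon\le N\le N_0$ and $|\partial_th|\le\delta_1$ has a node $p_k$ with $\cL_kh\le-8V_k$.
\end{lemma}

\begin{proof}
Differentiating $\partial_kh=H(p_k)$ once more, with $\beta$ allowed to vary, gives $\partial_k\partial_lh=\delta_{kl}H'(p_k)+B(p_k,p_l)$. Here $B(z,p_l)$ is the derivative of $H(z)$ through $\beta,M_1,M_2$.

In each of its two variables, $B$ is $1/r$ times a rational function that has poles only at $\pm i$ and vanishes at infinity. Therefore $\cQ=4r(z)^4B(z,z)$ is a universal continuous function of $z\in\R\cup\{\infty\}$, $M_1\ne0$, $M_2$ and $M_3$. It is homogeneous of degree $-2$ under real scalings of the $M_j$.

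By \eqref{rM}, the operator
\[
\phi\mapsto(2\rho(z)-t)\phi(z)+\sum_l\frac{\phi(z)-\phi(p_l)}{z-p_l}
\]
maps $\frac1{r(z)(z-i)}$ to $\frac{M_1}{z-i}$, and $\frac1{r(z)(z-i)^2}$ to $\frac{M_1}{(z-i)^2}+\frac{M_2}{z-i}$. It thus maps $H$ to
\begin{equation}\label{KH}
\frac32\Re\Big[\frac1{(z-i)^2}+\frac i{z-i}\Big]=-\frac3{r(z)^4}.
\end{equation}
Consequently $\cL_kh=(\cQ(p_k)-12)V_k$, and we need a node with $\cQ\le4$.

Consider first a configuration whose $d$ nodes all lie at one point $q$. Translation invariance of $h$ gives $H(q)=0$ and $H'(q)+d\,B(q,q)=0$. By \eqref{KH}, $d\,H'(q)=-3/r(q)^4$. So $\cQ(q)=12/d^2\le3$. Taking $n=1$ and $m\to\infty$, we have $q\to\infty$ and $(M_1,M_2,M_3)\to(-4,0,0)$. By homogeneity, $\cQ=0$ whenever $z=\infty$, $M_1$ is real and $M_2=M_3=0$.

Suppose now that the lemma fails along a sequence with $\partial_th\to0$. We may assume that $M_1$ converges and that $\chi\to\chi_0$. If $\chi_0\in\{0,\pi\}$, then $\sum\sin^3\chi_k=|M_1|\sin\chi\to0$. All nodes tend to infinity and $M_2,M_3\to0$. So $\cQ\to0$, a contradiction.

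If $0<\chi_0<\pi$, we use \eqref{dth}. Along a subsequence, a fixed number $d'\ge1$ of the $\chi_k$ tend to $\chi_0$, and the others satisfy $\sum'\sin^3\chi_k\to0$. The contribution of these other nodes to $\Im M_1$, $M_2$ and $M_3$ tends to $0$. Their contribution $\sum'\sin^2\chi_k\cos\chi_k$ to $\Re M_1$ also tends to $0$, since $\arg M_1\to-\chi_0$. For each of them,
\[
\cos\chi_k=\pm1-\tfrac12\sin^2\chi_k\cos\chi_k+O(\sin^4\chi_k).
\]
As $\sum_k\cos\chi_k=n-m$, it follows that $d'\cos\chi_0$ is an integer with the parity of $d'$. Thus $d'\cos\chi_0=n'-m'$ with $n'+m'=d'$ and $n',m'\ge1$. The limits of $M_1,M_2,M_3$ are therefore those of a configuration with $d'$ coinciding nodes. At these nodes $\cQ\to12/d'^2\le3$, again a contradiction.
\end{proof}

Let $\cK'=\cK_{n,m}\cap\{\varepsilon\le N\le N_0\}$, a compact set, and consider
\[
U=\ln E-(N_0/N)^A
\]
for a large absolute $A\ge1$. We claim that $U$ has no local minimum with $\varepsilon<N<N_0$. Suppose that it has one, delete the zero angles, and put $A'=A(N_0/N)^A\ge A$. Lemmas \ref{lem:finite}(a) and \ref{lem:Phi} give $\partial_t^2\ln E\le\frac14$. Hence
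\[
0\le\partial_t^2U\le\tfrac14+A'\big(\partial_t^2h-A(\partial_th)^2\big).
\]
By Lemma \ref{lem:N}(d), this forces $(\partial_th)^2\le C/A$, which is at most $\delta_1^2$ for large $A$. Take $k$ from Lemma \ref{lem:bar}. By \eqref{pde}, $\cL_k\ln E=V_k-(\partial_k\ln E)^2\le V_k$. So
\[
0\le\cL_kU\le V_k+A'\cL_kh\le(1-8A)V_k<0,
\]
which proves the claim. The finite number $\mathsf m=\min_{\cK'}\ln E$ therefore satisfies
\begin{equation}\label{minp}
\mathsf m\ge\min\big\{\ln E:\ N=\varepsilon\text{ or }N=N_0\big\}-(N_0/\varepsilon)^A .
\end{equation}

Where $N=N_0$, Section \ref{sec4} gives $\ln E\ge-C$. Now let $N=\varepsilon$. All angles are at most $\pi/4$, so $x\in\mathcal I$ and
\[
t_*-t\le\frac1y\sum_p(\tan\vt_p-\sin\vt_p)\le\frac{C_1\varepsilon}y .
\]
Put $t_1=t-c_1\varepsilon/y$. As $t$ decreases, both $y$ and $N$ increase, at logarithmic rates at most $Cy/N$, by \eqref{dbeta} and Lemma \ref{lem:N}(d). If the absolute constant $c_1$ is small, neither of them doubles between $t$ and $t_1$. In particular $t_1>0$, the configuration at $t_1$ belongs to $\cK'$, and $|\cF_0|\le C$ at both points.

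Now use the concavity of $\ln D$ between $t_1$ and $t+C_1\varepsilon/y\ge t_*$, together with $D(t_*)\ge e^{-1}$. This gives
\[
\ln E(t)\ge\kappa_1\mathsf m-C,\qquad\kappa_1=\frac{C_1}{C_1+c_1}<1.
\]
By \eqref{minp}, $\mathsf m\ge\min(0,\kappa_1\mathsf m)-C$. Hence $\mathsf m\ge-C/(1-\kappa_1)$, independently of $n$ and $m$.

Finally, let $N<\varepsilon$. As $t\to0$ we have $y\to\infty$ and $\vt_a+\vt_b\to\pi$, so $N$ reaches $\varepsilon$ at some smaller value of $t$. Since $D$ increases with $t$, Lemma \ref{lem:N}(b) gives $E\ge c$ in this case too.

\subsection{Proof of the results}

For finitely many nodes, the bounds $E\le1$ and $E\ge c$, Section \ref{sec4} and Lemma \ref{lem:finite}(a) together give Theorem \ref{thm2}. Theorem \ref{thm1} was proved for large $N$ in Section \ref{sec4}. For bounded $N$ it follows from Theorem \ref{thm2}, since $1$, $\ln N$ and the $\cF_g$ are then all $O(N^{-2g_0})$. None of the constants depends on the nodes, so both theorems extend to all admissible $F$ by Lemma \ref{lem:limit}.

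\begin{proof}[Proof of Corollary \ref{cor}]
Let $\nu=\max\nu_j$ and $\psi=\Gamma'/\Gamma$. We have $F'/F=\psi(z)-\psi(z+n)+\sum_j\psi(1+\nu_j-z)$. The bounds $\ln(u-\frac12)<\psi(u)<\ln u$ give $ns_*\le2(1+\nu)^{r+1}<ns$.

Put $b_0=|\beta-\frac12|$. Since $|\beta-p|\le|p-\frac12|+b_0$, \eqref{end} gives
\[
\ln s\le\psi(\tfrac12+b_0)-\psi(n+\tfrac12+b_0)+\sum_j\psi(\tfrac12+\nu_j+b_0).
\]
So $b_0\ge\sigma-\nu-\frac12$. If $x\ge\frac12$, every zero $b\le\frac12+b_0$ has $\vt_b\ge\pi/4$, and there are at least $\sigma/2$ of them. If $x\le\frac12$, every pole $a\ge\frac12-b_0$ has $\vt_a\ge\pi/4$, and there are at least $\min(n,\sigma/2)$ of them. By Lemma \ref{lem:N}(a), $N\ge c\min(n,\sigma)$.
\end{proof}

\appendix
\section{The endpoint and the passage to infinitely many nodes}\label{app}

\begin{lemma}\label{lem:end}
For $s_*<s<s_{\max}$, the equations \eqref{end} have exactly one solution. Its imaginary part $y$ increases from $0$ to $\infty$ with $s$.
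\end{lemma}

\begin{proof}
For fixed $y$, the left hand side of the first equation is strictly increasing in $x$, and has opposite signs for $x\to\pm\infty$. So it has a unique zero $x(y)$. The second equation then defines $s(y)<s_{\max}$. The computation leading to \eqref{dbeta} applies unchanged and gives $\rd y/\rd\ln s=\Im(1/M_1)>0$. This proves uniqueness, also when $\max a_i=\min b_j$.

As $y\to0$, the first sum multiplied by $2/y^2$ tends to $-(F'/F)'(x)$, locally uniformly in $\mathcal I$. So $x(y)$ tends to the maximum point of the strictly concave function $F'/F$, and $s(y)\to s_*$.

For $y\to\infty$, consider
\begin{equation}\label{Xi}
\Xi(x,y)=\sum_p\Big(|\beta-p|-\epsilon_p(p-x)-\frac{y^2}{2|p-1/2|}\Big)-\frac{\kappa y^2}2 .
\end{equation}
This function is convex in $x$ and minimal at $x(y)$, and $\frac{\rd}{\rd y}\Xi(x(y),y)=-y\ln s(y)$. By l'H\^opital's rule and monotone convergence,
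\[
\lim_{y\to\infty}\ln s(y)=\lim_{y\to\infty}\frac{-2\,\Xi(x(y),y)}{y^2}\ge\lim_{y\to\infty}\frac{-2\,\Xi(\frac12,y)}{y^2}=\ln s_{\max}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
Let $F_\ell$ be obtained from \eqref{class} by keeping only the (at most) $\ell$ poles and $\ell$ zeros nearest to $\frac12$. As $\ell\to\infty$, the quantities $s_*$, $s_{\max}$, $\beta$, $M_j$, $\cF_0$ and $D(s)$ of $F_\ell$ converge to those of $F$.
\end{lemma}

\begin{proof}
The convergence of $s_*$ and $s_{\max}$ is clear. The series in \eqref{end} converge locally uniformly, so the monotonicity in the previous proof gives the convergence of $\beta$. That of $M_j$ and $\cF_0$ follows by dominated convergence.

Write the product \eqref{class} with $z_-$ in place of $\frac12$, which changes $\kappa$ into $(F'/F)(z_-)$. For $u\in\gamma$, put $v=\sqrt2\,|u-z_-|/|p-z_-|$. The factor belonging to $p$ has modulus
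\[
(1+\epsilon_pv+v^2/2)^{\epsilon_p/2}e^{-v/2}\le1 .
\]
Since $s<s_{\max}$, there is a finite set of nodes over which $(F'/F)(z_-)+\sum|p-z_-|^{-1}>\ln s$. Keeping only these factors shows that $s^{-u}F_\ell(u)$ decays exponentially on $\gamma$, uniformly for large $\ell$. The same argument applies to $s^v/F_\ell(v)$ for $v\in\tilde\gamma$.

Hence, on $(0,s]^2$, the kernels are bounded by a fixed multiple of $x_1^{-z_-}x_2^{z_+-1}$, and they converge pointwise. As $z_-<z_+$, Hadamard's inequality and dominated convergence give the convergence of the Fredholm series.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACKM} J. Ambj{\o}rn, L. Chekhov, C.F. Kristjansen, Yu. Makeenko, Matrix model calculations beyond the spherical limit, \emph{Nucl. Phys. B} 404 (1993).
\bibitem{BCS} M. Bal\'azs, E. Cator, T. Sepp\"al\"ainen, Cube root fluctuations for the corner growth model associated to the exclusion process, \emph{Electron. J. Probab.} 11 (2006).
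\bibitem{Bor} A. Borodin, Biorthogonal ensembles, \emph{Nucl. Phys. B} 536 (1998).
\bibitem{BP} A. Borodin, S. P\'ech\'e, Airy kernel with two sets of parameters in directed percolation and random matrix theory, \emph{J. Stat. Phys.} 132 (2008), arXiv:0712.1086.
\bibitem{BG} E. Br\'ezin, D.J. Gross, The external field problem in the large $N$ limit of QCD, \emph{Phys. Lett. B} 97 (1980).
\bibitem{CC} C. Charlier, T. Claeys, Global rigidity and exponential moments for soft and hard edge point processes, \emph{Probab. Math. Phys.} 2 (2021), arXiv:2002.03833.
\bibitem{CLM1} C. Charlier, J. Lenells, J. Mauersberger, Higher order large gap asymptotics at the hard edge for Muttalib-Borodin ensembles, \emph{Comm. Math. Phys.} 384 (2021), arXiv:1906.12130.
\bibitem{CLM2} C. Charlier, J. Lenells, J. Mauersberger, The multiplicative constant for the Meijer-$G$ kernel determinant, \emph{Nonlinearity} 34 (2021), arXiv:1910.12098.
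\bibitem{CGS} T. Claeys, M. Girotti, D. Stivigny, Large gap asymptotics at the hard edge for product random matrices and Muttalib-Borodin ensembles, \emph{Int. Math. Res. Not.} (2019), arXiv:1612.01916.
\bibitem{CW} T. Claeys, F. Wielonsky, On sequences of rational interpolants of the exponential function with unbounded interpolation points, \emph{J. Approx. Theory} 171 (2013).
\bibitem{Dav} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 17 (1984).
\bibitem{DIK} P. Deift, A. Its, I. Krasovsky, Asymptotics of the Airy-kernel determinant, \emph{Comm. Math. Phys.} 278 (2008).
\bibitem{DKV} P. Deift, I. Krasovsky, J. Vasilevska, Asymptotics for a determinant with a confluent hypergeometric kernel, \emph{Int. Math. Res. Not.} (2011).
\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems, \emph{Ann. of Math.} 137 (1993).
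\bibitem{Ehr} T. Ehrhardt, The asymptotics of a Bessel-kernel determinant which arises in random matrix theory, \emph{Adv. Math.} 225 (2010).
\bibitem{EJ} E. Emrah, C. Janjigian, Large deviations for some corner growth models with inhomogeneity, arXiv:1509.02234.
\bibitem{IZ} C. Itzykson, J.-B. Zuber, The planar approximation II, \emph{J. Math. Phys.} 21 (1980).
\bibitem{Joh} K. Johansson, Shape fluctuations and random matrices, \emph{Comm. Math. Phys.} 209 (2000).
\bibitem{KKS} M. Kieburg, A.B.J. Kuijlaars, D. Stivigny, Singular value statistics of matrix products with truncated unitary matrices, \emph{Int. Math. Res. Not.} (2016).
\bibitem{KZ} A.B.J. Kuijlaars, L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, \emph{Comm. Math. Phys.} 332 (2014).
\bibitem{NIST} F.W.J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
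\bibitem{Wie} F. Wielonsky, Riemann-Hilbert analysis and uniform convergence of rational interpolants to the exponential function, \emph{J. Approx. Theory} 131 (2004).
\end{thebibliography}

\end{document}
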